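\documentclass[10pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}\newcommand{\bE}{\mathbb E}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sM}{\mathscr M}\newcommand{\sH}{\mathscr H}\newcommand{\sX}{\mathscr X}
\newcommand{\sP}{\mathscr P}\newcommand{\sC}{\mathscr C}\newcommand{\sW}{\mathscr W}
\newcommand{\cO}{\mathcal O}\newcommand{\fo}{\mathfrak o}\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Res}{Res}

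\begin{document}

\title{The integral $K_0$-rings of $\sM_3$ and of the stacks of smooth plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral $K_0$-ring of the moduli stack $\sM_3$ of smooth curves of genus three. It has a presentation with eight explicit relations among the exterior powers of the Hodge bundle, and its additive group is free of rank $49$. For every $d\ge3$ we also determine $K_0$ of the stack of smooth plane curves of degree $d$ and of the associated stacks of cyclic covers, including K3 double planes. These groups are again free, and we find their ranks. Contrary to an expectation of Edidin and Hu, freeness fails in high dimension: every finite abelian group of order prime to $d-1$ embeds in $K_0$ of the stack of smooth hypersurfaces of degree $d$ in $\bP^{n-1}$, once $n$ is large.
\end{abstract}

\maketitle
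\tableofcontents

\section{Introduction}

The moduli stack $\sM_3$ is the union of the hyperelliptic divisor $\sH_3$ and the stack of smooth plane quartics. The integral Chow ring of the quartic locus was found by Di~Lorenzo--Fulghesu--Vistoli \cite{DLFV21}, following the work of Fulghesu--Vistoli on cubics \cite{FV18}, and that of $\sM_3$ was recently found by Bishop \cite{Bis26}. Less is known about Grothendieck rings. Edidin and Hu treated genus two \cite{EH24}. Zeng treated the hyperelliptic stacks $\sH_g$ and proposed K3 double planes and smooth hypersurfaces as further cases \cite[Section~6]{Zen26}. Here we compute $K_0$ for $\sM_3$, and for plane curves and cyclic covers of the plane in every degree. We also show that hypersurfaces of high dimension behave differently.

Let $\bE$ be the Hodge bundle on $\sM_3$, and put
\[
\epsilon_1=[\bE],\quad \epsilon_2=[\wedge^2\bE],\quad \lambda=[\det\bE],\qquad
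\ell=\lambda^{-9},\quad \sigma=\epsilon_1\ell^{-1},\quad \eta=\ell-\ell^2 .
\]
Define
\begin{equation}\label{eq:NM}
N(z)=z^4+\eta z^2-\lambda,\qquad M(z)=\ell z^5+z^4+(\eta-\epsilon_1)z^3+\lambda,
\end{equation}
and let $\rho_0+\rho_1z+\rho_2z^2$ be the remainder of $NM$ on division by $z^3-\epsilon_1z^2+\epsilon_2z-\lambda$. Finally, let
\[
Q_2=\sigma^2-\sigma-1,\qquad Q_3=\sigma^3-2\sigma^2-\sigma+1,\qquad Q_4=\sigma^4-3\sigma^3+3\sigma .
\]

\begin{theorem}\label{thm:M3}
The ring $K_0(\sM_3)$ is the quotient of $\Z[\epsilon_1,\epsilon_2,\lambda^{\pm1}]$ by $\rho_0,\rho_1,\rho_2$ and the products of $1-\ell$ with the five elements
\begin{equation}\label{eq:five}
\begin{gathered}
\lambda^{28}-1,\qquad \epsilon_2-\ell\epsilon_1,\qquad (\ell^4-1)Q_3,\qquad Q_2+(\sigma+1)\ell^2-Q_4\ell^4,\\
(\sigma-3)(1+\ell+\ell^2+\ell^3)Q_3 .
\end{gathered}
\end{equation}
It is a free abelian group of rank $49$. A class is determined by its determinant together with its characters on the automorphism groups of all curves of genus three.
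\end{theorem}

We turn to hypersurfaces. Fix $d\ge3$ and write $q=d-1$ throughout. Let $E$ be the standard representation of $\GL_n$, viewed as a space of linear forms, and let $U_{n,d}\subset\Sym^dE$ be the open set of smooth forms. Put
\[
\sX_{n,d}=[U_{n,d}/\GL_n],\qquad \sP_{n,d}=[\bP U_{n,d}/\PGL_n]=[U_{n,d}/(\GL_n/\mu_d)] .
\]
Thus $\sP_{n,d}$ is the moduli stack of smooth hypersurfaces of degree $d$ in $\bP^{n-1}$. For a proper divisor $\delta$ of $d$, the stack $[U_{n,d}/(\GL_n/\mu_\delta)]$ classifies uniform cyclic covers of degree $d/\delta$ branched along such a hypersurface \cite{AV04}. Let $t_1,\dots,t_n$ be the torus characters of $E$, with elementary symmetric functions $e_i$, and let
\begin{equation}\label{eq:PG}
P(z)=\prod_i(z-t_i),\qquad G(z)=\prod_i(1-z^qt_i).
\end{equation}
Write $r_0+\dots+r_{n-1}z^{n-1}$ for the remainder of $G$ on division by $P$. We denote the lambda-operations by $\Lambda^k$ and the largest proper divisor of $q$ by $q'$. Let $s(q)=\sum_{k\mid q}k\,\phi(k)$, where $\phi$ is Euler's function.

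\begin{theorem}\label{thm:plane}
For every $d\ge3$,
\[
K_0(\sX_{3,d})\cong\Z[e_1,e_2,e_3^{\pm1}]\big/\bigl(e_3^{dq^2}-1,\ \Lambda^k r_i:\ 0\le i\le2,\ 1\le k\le q'\bigr),
\]
and a class in this ring is determined by its characters on stabilizers. For $\delta\mid d$, the ring $K_0([U_{3,d}/(\GL_3/\mu_\delta)])$ is the subring of weight $0$ modulo $\delta$, where $e_i$ has weight $i$. It is a free abelian group of rank
\[
\frac d\delta\Bigl(3q^2-2q+\frac{s(q)-1}2+\varepsilon\Bigr),\qquad
\varepsilon=\begin{cases}2,&3\mid\delta,\\0,&3\nmid\delta.\end{cases}
\]
\end{theorem}

For plane curves of degrees $3,4,5,6$ the ranks are $11,24,45,77$. For K3 double planes, where $(d,\delta)=(6,3)$, the rank is $154$.

The groups computed in \cite{EH24,Zen26} are all torsion-free. Edidin and Hu suggested that this may be a general feature of open subsets of representations of reductive groups \cite[Section~1.1]{EH24}. Some hypothesis is needed, since the complement of a smooth conic in $\bP^2$ has $K_0\cong\Z\oplus\Z/2$. Our last theorem shows that the expectation fails even for moduli of smooth hypersurfaces, in every degree.

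\begin{theorem}\label{thm:torsion}
Let $d\ge3$. Every finite abelian group of order prime to $d-1$ is isomorphic to a subgroup of $K_0(\sP_{n,d})\subset K_0(\sX_{n,d})$ for all sufficiently large $n$.
\end{theorem}

\subsection{Proof outline}
From \cite{Zen26} we take the passage to the gerbe $\sX_{n,d}$ and the use of characters of stabilizers to prove that a list of relations is complete. For binary forms the relations $r_i$ suffice. For ternary forms they do not: their zero scheme has nilpotents, and it has points which come from no automorphism. We remove these using the discriminant and the lambda-operations. The main difficulty is to show that no torsion remains at the primes dividing $d-1$.

For $\sM_3$, the problem is to find the kernel of $K_0(\sH_3)\to K_0(\sM_3)$. The corresponding map in \cite{EH24} is injective by a rank count. Here the kernel has rank three, and we must prove that it is saturated. We extend the quartic relations across $\sH_3$, so that their syzygies produce elements of the kernel. We then evaluate these elements by a first-order calculation at three automorphisms.

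For Theorem~\ref{thm:torsion} we construct a component of the inertia stack with a torsion line bundle whose order is much larger than stabilizers can detect. Adams operations then give a torsion class in $K_0$.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the algebraic tools. Theorems~\ref{thm:plane}, \ref{thm:M3} and~\ref{thm:torsion} are proved in Sections~\ref{sec:plane}, \ref{sec:M3} and~\ref{sec:torsion}. Section~\ref{sec:future} discusses what remains open. The appendix simplifies the presentation of $K_0(\sH_3)$.

\subsection*{Conventions}
We work over $\C$. We write $[k]_x=1+x+\dots+x^{k-1}$ and $\varphi(x)=x^{-q}$. Semisimple conjugacy classes in $\GL_n$ are identified with their multisets of eigenvalues on $E$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The incidence relations}
We use the localization sequence, homotopy invariance and the projective bundle formula in equivariant $K$-theory \cite{Tho87}. They give a surjection of $\lambda$-rings
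\[
R:=R(\GL_n)=\Z[e_1,\dots,e_{n-1},e_n^{\pm1}]\longrightarrow K_0(\sX_{n,d}).
\]
The target is graded by the characters of the central $\mu_d$. For $\delta\mid d$, its part of weight $0$ modulo $\delta$ is $K_0([U_{n,d}/(\GL_n/\mu_\delta)])$; see \cite{BS21} and \cite[Section~2.2]{Zen26}. If a matrix $t$ fixes a smooth form, then evaluation at $t$ factors through $K_0(\sX_{n,d})$, by restriction to the stabilizer of that form.

Let $J=(r_0,\dots,r_{n-1})\subset R$. This is the $K$-theoretic counterpart of the ideal which \cite{FV18} attaches to the variety of hypersurfaces with a marked singular point. Each $r_i$ is homogeneous modulo $d$.

\begin{lemma}\label{lem:incidence}
The ideal $J$ and the element $e_n^{dq^{n-1}}-1$ vanish in $K_0(\sX_{n,d})$. The ring $R/J$ is finite over $\Z$, and its complex points are multisets of roots of unity.
\end{lemma}

\begin{proof}
The projective bundle $\operatorname{Proj}\Sym E$ over $\sX_{n,d}$ has Grothendieck ring $K_0(\sX_{n,d})[z]/(P)$, with $z=[\cO(1)]$. The gradient of the universal form is a nowhere vanishing section of $E\otimes\cO(q)$. Its Koszul complex gives $G(z)=0$, so $J$ vanishes. The discriminant has degree $nq^{n-1}$, so it trivializes $(\det E)^{dq^{n-1}}$.

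In $\Z[t_1^{\pm1},\dots,t_n^{\pm1}]/(J)$ we have $G(t_i)=0$ for all $i$. Each prime ideal therefore contains $1-t_i^qt_{\pi(i)}$ for all $i$, for some self-map $\pi$ of $\{1,\dots,n\}$. Since $q\ge2$, these binomials define a finite subgroup of the torus. Hence this ring is finite over $\Z$. It contains $R/J$ as a direct summand.
\end{proof}

\subsection{Local factors}
Fix a prime $p$. Let $\fo$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, with a chosen embedding in $\C$. We identify $\overline{\mathbb F}_p^{\times}$ with the roots of unity in $\fo$ of order prime to $p$. If $A$ is a quotient of $R$ which is finite over $\Z$, then $A\otimes\fo=\prod_tA_t$ is a finite product of complete local rings, indexed by multisets $t$ of such roots of unity. Evaluation at a complex point of $A$ of finite order factors through $A_t$, where $t$ is its prime-to-$p$ part.

Let $B$ be a finite local $\fo$-algebra. If $x\in B$ has residue $1$ and $x^k=1$ with $p\nmid k$, then $x=1$. A monic polynomial $\Pi\in B[z]$ with unit constant term factors uniquely as $\prod_a\Pi_a$, where $\Pi_a$ is monic and reduces to a power of $z-a$. We write $\Pi^\varphi$ for the monic polynomial whose roots are the images under $\varphi$ of the roots of $\Pi$.

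\begin{lemma}\label{lem:hensel}
Suppose that $p\nmid q$ and that $\Pi(z)$ divides $\Pi(z^{-q})$ in $B[z^{\pm1}]$. Then $(\Pi_a)^\varphi$ divides $\Pi_{\varphi(a)}$ for every $a$. In particular, the two are equal if their degrees agree.
\end{lemma}

\begin{proof}
Since $\varphi$ is \'etale modulo $p$, Nakayama's lemma shows that $w=z^{-q}$ generates the local algebra $B[z]/(\Pi_a)$. Its characteristic polynomial is $(\Pi_a)^\varphi$, so the algebra equals $B[w]/((\Pi_a)^\varphi)$. In it $\Pi(w)=0$, and $\Pi_b(w)$ is a unit for $b\ne\varphi(a)$.
\end{proof}

Since $G(z)=z^{nq}P(z^{-q})$, the polynomial $P$ satisfies the divisibility hypothesis wherever $J$ vanishes.

\subsection{Lambda-operations}
Let $J_k$ be the ideal generated by all $\Lambda^jr_i$ with $1\le j\le k$. Let $f\colon R\to R_1$ be a homomorphism of $\lambda$-rings. The universal formulas for $\Lambda^j$ of sums and products show that
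\begin{equation}\label{eq:lambda}
x\in f(J)R_1\quad\Longrightarrow\quad\Lambda^jx\in f(J_k)R_1\qquad(1\le j\le k).
\end{equation}

\begin{lemma}\label{lem:witt}
If $J_k$ vanishes modulo $p$ at $t\in(\fo^\times)^n$, then $x(t^k)\in pk\,\fo$ for all $x\in J$.
\end{lemma}

\begin{proof}
Write $\sum_j(-X)^j\Lambda^jx=\prod_{j\ge1}(1-\theta_jX^j)$. Then $\theta_j\in J_k$ for $j\le k$. Taking logarithmic derivatives gives $x(t^k)=\sum_{j\mid k}j\,\theta_j(t)^{k/j}$. The $j$-th term has valuation at least $v_p(j)+k/j\ge v_p(k)+1$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $g_k=\Lambda^k([q]_u)$ in the representation ring $\Z[u]/(u^q-1)$. The additive group of
\[
\Z[u,b]\big/\bigl(u^q-1,\ (1-b^k)g_k:\ k\mid q\bigr)
\]
is generated by $s(q)$ elements.
\end{lemma}

\begin{proof}
Let $\mathfrak b_k\subset\Z[u]/(u^q-1)$ be the ideal of elements vanishing at all $q$-th roots of unity of order greater than $k$. It is generated by the product of cyclotomic polynomials $\prod_{j\mid q,\,j>k}\Phi_j$. We have $\mathfrak b_0=0$ and $\mathfrak b_q=(1)$, and the chain jumps only at divisors $k$ of $q$. For such $k$, evaluation at a primitive $k$-th root $\zeta_k$ identifies $\mathfrak b_k/\mathfrak b_{k-1}$ with an ideal of $\Z[\zeta_k]$. This ideal is generated by $q/k$. Indeed, $\prod_{j\mid q,\,j\nmid k}\Phi_j(\zeta_k)=q/k$, and $\Phi_j(\zeta_k)$ is a unit when neither of $j,k$ divides the other.

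At $u=\zeta_j$ we have $\sum_k(-X)^kg_k=(1-X^j)^{q/j}$. Thus $g_k\in\mathfrak b_k$ and $g_k(\zeta_k)=\pm q/k$, so $g_k$ generates $\mathfrak b_k/\mathfrak b_{k-1}$. The ideals $\mathfrak b_k$ therefore induce a filtration of the ring in the statement whose $k$-th graded piece is a quotient of $\Z[\zeta_k][b]/(b^k-1)$. This piece needs at most $k\,\phi(k)$ generators.
\end{proof}

\section{The $K_0$-ring of the stack of smooth plane curves}\label{sec:plane}

In this section $n=3$. Let $A=R/(J_{q'},\,e_3^{dq^2}-1)$ be the ring in Theorem~\ref{thm:plane}. By Lemma~\ref{lem:incidence}, it surjects onto $K_0(\sX_{3,d})$. Let $\Sigma$ be the set of semisimple classes which fix a smooth form, and let $\fa\subset R$ be the ideal of elements vanishing on $\Sigma$. The kernel of $R\to K_0(\sX_{3,d})$ lies in $\fa$, so our goal is to prove $\fa A=0$. It suffices to prove $\fa A_t=0$ for all $p$ and $t$. We write $q_p$ for the largest power of $p$ dividing $q$.

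\subsection{The closed points}
The list below is of classical type; compare \cite[Section~3]{HK12} and \cite{BB15}. What we need is that $A$ has no other points in any characteristic.

\begin{proposition}\label{prop:points}
The set $\Sigma$ consists of the following triples, where $c,c'\in\mu_d$:
\begin{enumerate}
\item the multisets $t$ with $\varphi(t)=t$;
\item $\{cu,c,c'\}$ with $u\in\mu_q\smallsetminus\{1\}$;
\item $c\,\{v,v^{-q},1\}$ with $v\in\mu_{q^2}\smallsetminus\mu_q$;
\item $c\,\{a,b,1\}$ with $a,b\in\mu_q\smallsetminus\{1\}$ and $b\in\langle a/b\rangle$.
\end{enumerate}
For any prime $p$, every $t$ with $A_t\ne0$ belongs to $\Sigma$.
\end{proposition}

\begin{proof}
Triples of the four types fix, respectively, the forms
\begin{equation}\label{eq:forms}
\begin{gathered}
\textstyle\sum_ix_i^qx_{\pi(i)},\qquad x_1^qx_2+x_2^d+x_3^d,\qquad x_1^qx_2+x_2^qx_3+x_3^d,\\
x_3(x_1^q+x_2^q+x_3^q)+\alpha x_1^jx_2^{d-j}.
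\end{gathered}
\end{equation}
Here $\pi$ is a permutation with $t_{\pi(i)}=\varphi(t_i)$, and $0\le j<q$ satisfies $(a/b)^jb=1$. The first three are sums of Fermat, loop and chain forms, and are smooth. The last is smooth for general $\alpha$ by Bertini's theorem, since the singular points of the member $\alpha=0$ are not base points of the pencil.

Suppose $A_t\neq0$. Since $G(t_i)\equiv0$, the map $\varphi$ sends entries of $t$ to entries of $t$. Let $x,x'$ be two entries, possibly equal in value, with $\varphi(x)=\varphi(x')=c$. Let $k$ be the order of $x/x'$, so that $kq_p$ divides $q$. We claim that $x^{kd}=1$.

First suppose $kq_p<q$. Specialize $P$ and $G$ at $t^{kq_p}$, so that $y=x^{kq_p}$ is a double root of $P$. By Lemma~\ref{lem:witt}, both $G(y)$ and $G'(y)$ lie in $pq\,\fo$. Each of the three factors of $G(y)$ is zero or a unit. If just one were zero, then $G'(y)$ would be $q$ times a unit. So $\varphi(y)$ is also a repeated entry of $t^{kq_p}$. A triple has at most one repeated entry, hence $y^d=1$.

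Now suppose $kq_p=q$. If $\varphi(c)\ne c$, then $t=\{x,x',c\}$ and $\varphi^2(c)=c$. Then $e_3(t)^{dq^2}=c^{dq(q-2)}=c^{-d}\ne1$, contrary to the discriminant relation. So $c^d=1$. In both cases the claim follows, because $x$ has order prime to $p$.

Thus $x=cu$ and $x'=cv$, where $c\in\mu_d$ is an entry of $t$ and $u,v\in\mu_k$. If $t$ has a repeated entry, it lies in $\mu_d$ and $t$ has type (1) or (2). Suppose the entries are distinct. If $\varphi$ is injective on them, then $t$ has type (1). If there is a pair as above with $u,v\ne1$, then $t$ has type (4). Otherwise $t=\{cu,c,x''\}$ with $\varphi(x'')\in\{x'',cu\}$, and $t$ has type (2) or (3).

Finally, every $t\in\Sigma$ has $A_t\ne0$ for a prime not dividing its order, so the list is complete.
\end{proof}

It follows that each nonzero local factor falls under at least one of these cases:
\begin{itemize}
\item[(a)] $p\nmid q$ and $t$ has type (1);
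\item[(b)] $t$ has distinct entries, and either $p\nmid q$ or $t$ is not of type (4);
\item[(c)] $p\nmid q$ and $t=\{cu,c,c\}$ has type (2);
\item[(d)] $p\mid q$ and $t=\{c',c,c\}$ with $c\ne c'$ in $\mu_d$;
\item[(e)] $p\mid q$ and $t=c\,\{a_0,b_0,1\}$ with $c\in\mu_d$ and $a_0,b_0\in\mu_q$.
\end{itemize}
In (d) and (e) we may assume $c=1$, since $\mu_d$ preserves all our ideals. In these two cases $P(1)=0$ in $(R/J)_t$. To see this, write $G=PF$. Modulo the maximal ideal, $G$ vanishes at $1$ to $q_p$ times the order to which $P$ does. So $F(1)$ is not a unit, and $P(1)=G(1)=P(1)F(1)$ forces $P(1)=0$.

Whenever $J=0$ and $P=(z-1)(z-a)(z-b)$, the quadratic $(z-a)(z-b)$ divides
\[
H(z)=[q]_z(1-z^qa)(1-z^qb).
\]
Hence the divided difference $H[a,b]=(H(a)-H(b))/(a-b)\in\Z[a,b]$ vanishes, as do $H(b)$ and
\begin{equation}\label{eq:Ha}
H(a)=[q]_a(1-a^d)(1-a^qb)=[d]_a(1-a^q)(1-a^qb).
\end{equation}

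\subsection{The cases (a)--(d)}

\begin{proposition}\label{prop:easy}
In cases \textup{(a)}, \textup{(b)} and \textup{(d)} we have $\fa(R/J)_t=0$. In case \textup{(c)} we have $\fa A_t=0$.
\end{proposition}

\begin{proof}
In case (a), Lemma~\ref{lem:hensel} gives $P^\varphi=P$. Let $R_\varphi$ be the quotient of $R$ by the three coefficients of $P^\varphi-P$. It is a quotient of $R/J$, hence finite over $\Z$. So it is a complete intersection of pure dimension one, and is torsion-free. Its complex points are the triples of type (1). At such a point, the power sums $\sum_{t_i\text{ near }a}(\log(t_i/a))^j$ are local coordinates, where $a$ runs over the eigenvalues and $j$ runs from $1$ to the multiplicity of $a$. The map $\varphi$ permutes these coordinates and multiplies them by $(-q)^j$. Its differential therefore has no eigenvalue $1$, and $R_\varphi\otimes\C$ is reduced. Thus $\fa R_\varphi=0$.

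In the other cases we show that $P$ splits, with roots $\tau_i$ satisfying the binomial equations of the diagonal stabilizer $\Gamma$ of one of the forms \eqref{eq:forms}. The map from $R$ to the local factor then passes through $R(\Gamma)$. Since $R(\Gamma)$ embeds in the functions on $\Gamma$, this kills $\fa$.

In case (b), $P$ splits by Hensel's lemma. Only one factor of $G(\tau_i)$ is a nonunit, so $\tau_i^q\tau_j=1$ whenever $\varphi(t_i)=t_j$. For types (1)--(3), these are the required equations. For type (4), they give $\tau_3^d=1$ and $(\tau_i/\tau_3)^q=1$. As $p\nmid q$, it follows that $\tau=\tau_3\cdot(a,b,1)$, as required.

In case (c), write $P=(z-\tau_1)P_c$. By Lemma~\ref{lem:hensel}, we have $P_c=(z-\tau_2)(z-\tau_3)$ with $\tau_2=\tau_1^{-q}$, and $(P_c)^\varphi=P_c$. The latter gives $(\tau_2\tau_3)^d=1$. The discriminant relation now gives $\tau_2^{dq}=1$, whence $\tau_2^d=\tau_3^d=1$.

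In case (d), we have $P=(z-1)(z-a)(z-b)$, where $a$ and $b$ have residues $c'\neq 1$ and $1$. By \eqref{eq:Ha} and its analogue for $b$, we get $a^d=b^q=1$. So $(b,1,a)$ fixes the second form in \eqref{eq:forms}.
\end{proof}

\subsection{The case (e)}
Let $p\mid q$. We treat all triples $t=\{a_0,b_0,1\}$ with $a_0,b_0\in\mu_q$ at once. Let $B_0$ be obtained from $\prod_t(R/J)_t$ by adjoining a root $a$ of $P/(z-1)$. Let $b$ be the other root and put $u=a/b$. The ring $B_0$ is a quotient of $\fo[a^{\pm1},b^{\pm1}]$. For $x\in\{a,b,u\}$, the element $[q]_x$ vanishes in every residue field, so $[d]_x$ and $[q-1]_x$ are units.

\begin{lemma}\label{lem:wild}
In $B_0$ we have $(1-a^q)(1-a^qb)=0$ and $(1-b)(1-a^{q^2})=0$. The same holds with $a$ and $b$ exchanged.
\end{lemma}

\begin{proof}
The first relation follows from \eqref{eq:Ha}. It says that $a^qb$ acts as $1$ on the ideal $\mathfrak n=(1-a^q)B_0$. Apply the Leibniz rule to $H[a,b]=0$, separating the factor $1-z^qb$. We find that $[q]_b(1-b^qa)[q]_u$ annihilates $\mathfrak n$. As operators on $\mathfrak n$,
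\[
1-b^qa=ab^q(u-1)[q-1]_u,\qquad (u-1)[q]_u=b^{-d}-1 .
\]
So $[q]_b(1-b^d)=[d]_b(1-b^q)$ annihilates $\mathfrak n$, and hence so does $1-b^q$. Therefore $1-b$ kills $1-a^{q^2}=(1-a^q)[q]_{1/b}$.
\end{proof}

\begin{proposition}\label{prop:wild}
In case \textup{(e)} we have $\fa A_t=0$.
\end{proposition}

\begin{proof}
Let $A'=\prod_tA_t$, over the same triples, and let $B$ be the corresponding quotient of $B_0$. Then $B$ is free of rank two over $A'$. The following points of $\Sigma$ are points of $A'$:
\begin{itemize}
\item the $(s(q)+1)/2$ multisets $\{a,b,1\}$ with $a,b\in\mu_q$ and $b\in\langle a/b\rangle$;
\item the $q(q_p-1)$ triples $\{v,v^{-q},1\}$ with $v\in\mu_{qq_p}\smallsetminus\mu_q$.
\end{itemize}
Let $\nu$ be their total number. The image of $A'$ under evaluation at these points has rank $\nu$ over $\fo$. If $A'$ is generated by $\nu$ elements, then this evaluation is injective and we are done. So it is enough to generate $B$ as an $\fo$-module by
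\[
2\nu=1+2q(q_p-1)+s(q)
\]
elements. We do this in three steps.

The discriminant relation gives $(ab)^{q^2}=1$, since $p\nmid d$. Put $w=1-a^{q^2}=1-b^{-q^2}$. By Lemma~\ref{lem:wild}, both $1-a$ and $1-b$ kill $w$. So $wB$ needs one generator.

In $B/wB$, the element $1-a^q$ is killed by $1-a^qb$ and by $[q]_{a^q}$. The latter is a unit multiple of $[q_p]_{a^q}$, a monic polynomial in $a$ of degree $q(q_p-1)$ with constant term $1$. The same holds with $a$ and $b$ exchanged. So the ideal $(1-a^q,1-b^q)$ of $B/wB$ needs at most $2q(q_p-1)$ generators.

It remains to treat $B/(1-a^q,1-b^q)$. Consider the homomorphism of $\lambda$-rings
\[
f\colon R\to R_1=\Z[a,b]/(a^q-1,b^q-1),\qquad (t_1,t_2,t_3)\mapsto(a,b,1).
\]
The ideal $f(J)R_1$ contains $H[a,b]$. In $R_1$ we have $H[a,b]=-b^{-1}(1-b)[q]_u$. This can be checked on $\mu_q\times\mu_q$: both sides vanish for $a\ne b$, and both equal $-qb^{-1}(1-b)$ for $a=b$. By \eqref{eq:lambda}, we get $\Lambda^k([q]_u)\equiv\Lambda^k(b[q]_u)$ modulo $f(J_{q'})$ for $k\le q'$. Thus $(1-b^k)g_k$ vanishes in $B/(1-a^q,1-b^q)$ for every proper divisor $k$ of $q$. It clearly vanishes for $k=q$. By Lemma~\ref{lem:gauss}, this quotient needs at most $s(q)$ generators.
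\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Propositions~\ref{prop:easy} and~\ref{prop:wild} give $A=K_0(\sX_{3,d})=R/\fa$. This group is free, and its complexification is the ring of functions on $\Sigma$. The rank in the theorem is therefore the number of $\mu_\delta$-orbits in $\Sigma$. Counting cycles of $\varphi$ of lengths $1,2,3$ gives
\[
\binom{d+2}3+\frac{d(q^2-1-d)}2+\frac{q^3+1-d}3=dq^2
\]
triples of type (1). The other types contribute $d^2(q-1)$, $d(q^2-q)$ and $d(s(q)-2q+1)/2$. So $|\Sigma|=d\bigl(3q^2-2q+(s(q)-1)/2\bigr)$. A scalar $\zeta\ne1$ in $\mu_\delta$ fixes a triple only if $\zeta^3=1$ and the triple is $\{x,\zeta x,\zeta^2x\}$. Such a triple lies in $\Sigma$ exactly when $x^{3d}=1$, which gives $d$ fixed points. Burnside's lemma completes the count.
\end{proof}

\section{The $K_0$-ring of $\sM_3$}\label{sec:M3}

Let $\pi\colon\sC\to\sM_3$ be the universal curve, $\omega$ its relative canonical bundle, and $\lambda_j=c_j(\bE)$. We use the following classical facts \cite{AC87,HM98}: the group $\Pic\sM_3$ is freely generated by $\lambda_1$, and
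\[
\pi_*\bigl(c_1(\omega)^2\bigr)=12\lambda_1,\qquad c_1(\pi_*\omega^2)=13\lambda_1,\qquad[\sH_3]=9\lambda_1.
\]
In particular, $\ell=[\cO(-\sH_3)]$. Write $i\colon\sH_3\to\sM_3$ for the inclusion, and put $R'=\Z[\epsilon_1,\epsilon_2,\lambda^{\pm1}]$ and $P_{\bE}=z^3-\epsilon_1z^2+\epsilon_2z-\lambda$.

\subsection{The two strata}
Let $\sW$ be the divisor of Weierstrass points in $\sC|_{\sH_3}$. On $\sH_3$ we have the bundle $\mathcal E=\pi_*\omega^{-1}(\sW)$, which is self-dual of rank three with trivial determinant. We also have the line bundle $\mathcal L$ with $\pi^*\mathcal L=\omega^2(-\sW)$, which has order $28$; see \cite{Zen26}. The projection formula gives $i^*\bE=\mathcal E\otimes\mathcal L$. Hence $i^*\ell=[\mathcal L]^{-27}=[\mathcal L]$ and $i^*\sigma=[\mathcal E]$, and we denote these classes again by $\ell$ and $\sigma$.

By \cite[Theorem~1.1]{Zen26}, the group $K_0(\sH_3)$ is free of rank $28$. It is detected by characters of stabilizers \cite[Section~5]{Zen26}. In Appendix~\ref{app} we rewrite its presentation as
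\begin{equation}\label{eq:H3}
K_0(\sH_3)=\Z[\sigma,\ell^{\pm1}]\big/\bigl((\ell^4-1)Q_3,\ Q_2+(\sigma+1)\ell^2-Q_4\ell^4\bigr).
\end{equation}
So $R'\to K_0(\sH_3)$ is surjective, with kernel generated by the first four elements of \eqref{eq:five}.

The complement of $\sH_3$ is $\sP_{3,4}$, and there $\bE=E\otimes\det E$ by adjunction. This identifies $R'$ with the weight-zero subring of $R=\bigoplus_{j=0}^3R'e_3^j$. Since $q'=1$, Theorem~\ref{thm:plane} gives
\begin{equation}\label{eq:quartic}
K_0(\sP_{3,4})=R'/(J',1-\lambda^{-9}),\qquad J'=J\cap R',
\end{equation}
a free group of rank $24$. We have $i_*i^*x=(1-\ell)x$, so the localization sequence
\begin{equation}\label{eq:loc}
K_0(\sH_3)\xrightarrow{\ i_*\ }K_0(\sM_3)\longrightarrow K_0(\sP_{3,4})\longrightarrow0
\end{equation}
shows that $K_0(\sM_3)$ is a quotient of $R'$ and is finite over $\Z$.

\subsection{The relations $\rho_j$}

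\begin{proposition}\label{prop:rho}
The classes $\rho_0,\rho_1,\rho_2$ vanish in $K_0(\sM_3)$. Moreover, in any $K_0(\sM_3)$-algebra over which $P_\bE=(z-a)(z-b)(z-c)$, we have
\begin{equation}\label{eq:noline}
\prod_{j=0}^4\bigl(\lambda\ell-a^jb^{4-j}\bigr)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $f\colon\sC\to\bP=\operatorname{Proj}\Sym\bE$ be the canonical map. Write $z$ for the class of $\cO(1)$ and for that of its pullback $\omega$.

We first refine the classical computation of $[\sH_3]$ by the Porteous formula \cite{HM98}. Let $\mathcal F$ be the kernel of $\pi^*\bE\to\omega$. Differentiation gives a map $\mathcal F\to\omega^2$ whose zero scheme is supported on the irreducible codimension-two locus $\sW$. Its class is $7c_1(\omega)^2-3\lambda_1c_1(\omega)+\lambda_2$, which pushes forward to $72\lambda_1=\pi_*[\sW]$. So the zero scheme is generically reduced. Being a local complete intersection, it equals $\sW$. Its Koszul complex gives
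\[
1-(\epsilon_1-z)z^{-2}+\lambda z^{-5}=[\cO_\sW]=(1-\ell)(1-\ell z^{-2}).
\]
This says that $M(z)=0$ in $K_0(\sC)$.

Next consider $\Sym^2\bE\to\pi_*\omega^2$. It is an isomorphism off $\sH_3$. Its determinant is a section of $(\det\bE)^9$, so it vanishes simply along $\sH_3$. The cokernel is therefore a line bundle on $\sH_3$, namely the bundle $\pi_*\omega^2(-\sW)=\mathcal L$ of anti-invariant quadratic differentials. Hence the pushforwards of $z^k[f_*\cO_\sC]$ to $\sM_3$ for $k=0,1,2$ are
\[
1-[\bE^\vee],\qquad \epsilon_1-1,\qquad[\Sym^2\bE]+\eta .
\]
These three pushforwards determine a class in $K_0(\bP)$. The classes $z^{-1},z^{-2},z^{-3},z^{-4}$ push forward to $0,0,\lambda^{-1},\lambda^{-1}[\bE^\vee]$, so
\[
[f_*\cO_\sC]=1+\eta z^{-2}-\lambda z^{-4}=z^{-4}N(z).
\]
The projection formula now gives $NM=0$ in $K_0(\bP)=K_0(\sM_3)[z]/(P_\bE)$. This proves the first assertion.

The map $f$ is finite and birational onto a divisor in $\bP$. The line bundle of this divisor is $\det f_*\cO_\sC$, of class $z^4(\lambda\ell)^{-1}$. Its fibers are supported on smooth quartics and smooth conics, so they contain no line. On the flag bundle of $\bE$, its equation thus gives a nowhere vanishing section of $\Sym^4\mathcal G\otimes(\lambda\ell)^{-1}$, where $\mathcal G$ is the tautological quotient of rank two. The Koszul complex gives \eqref{eq:noline} in $K_0$ of the flag bundle, which is the universal splitting algebra of $P_\bE$.
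\end{proof}

The definition of the $\rho_j$ also makes sense with $\ell$ an independent variable. If $\ell=1-h$ with $h^2=0$, and $P_\bE$ has roots $a,b,c$, then
\begin{equation}\label{eq:firstorder}
N(a)=a\,(a^3-bc+ha),\qquad M(a)=a\bigl((a^2-b)(a^2-c)-ha^2(a^2-1)\bigr).
\end{equation}
For $h=0$ and $(a,b,c)=e_3\cdot(t_1,t_2,t_3)$, the product $N(a)M(a)$ is a unit multiple of $G(t_1)$. Hence the $\rho_j|_{\ell=1}$ generate $J'$.

\subsection{The kernel of $i_*$}
Put $\xi=[4]_\ell\,Q_3\in K_0(\sH_3)$.

\begin{proposition}\label{prop:kernel}
We have
\[
\ker i_*=\{y:(1-\ell)y=0,\ \rk y=0\}=(\sigma-3)\,\xi\,K_0(\sH_3),
\]
and this group has rank three.
\end{proposition}

\begin{proof}
\emph{Step 1: an upper bound.} We have $i^*i_*y=(1-\ell)y$ and $c_1(i_*y)=9\rk(y)\lambda_1$. So $\ker i_*$ lies in the middle group. The first relation in \eqref{eq:H3} is $(\ell-1)\xi$. At $\ell=1$, the second becomes $-(\sigma-3)(\sigma^3-\sigma)$, so it is coprime to $\ell-1$. Hence $\xi$ generates the annihilator of $1-\ell$, and this annihilator is a module over $\Z[\sigma]/((\sigma-3)(\sigma^3-\sigma))$. Since $\rk\xi=28\ne0$, its elements of rank zero are the multiples of $(\sigma-3)\xi$.

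For $j=-1,0,1$, let $x_j$ be the point $(\sigma,\ell)=(j,1)$. The values of $(\sigma-3)\xi$ at $x_{-1},x_0,x_1$ are $16,-12,8$. So $(\sigma-3)\xi$ generates a free module over $\Z[\sigma]/(\sigma^3-\sigma)$, and $\ker i_*$ corresponds to an ideal of this ring. Every maximal ideal of the ring contains some $\sigma-j$. Let $\mathfrak k_j\subset\Z$ be the ideal of values of $\ker i_*$ at $x_j$. It remains to prove
\begin{equation}\label{eq:goal}
16\in\mathfrak k_{-1},\qquad 12\in\mathfrak k_0,\qquad 8\in\mathfrak k_1 .
\end{equation}

\emph{Step 2: syzygies.} Let $\mathfrak c=\{\gamma\in R':\gamma(1-\lambda^{-9})\in J'\}$. We claim that $\mathfrak c$ takes the value $1$ at $x_{-1}$, the value $1$ at $x_1$, and the value $3$ at $x_0$.

Let $\zeta$ be a primitive cube root of unity. At $x_{-1},x_0,x_1$ the roots of $P_\bE$ are $\{-1,-1,1\}$, $\{\zeta,\zeta^2,1\}$ and $\{\sqrt{-1},-\sqrt{-1},1\}$. These triples have product $1$ and lie in $\Sigma$, so we may regard them as points of $R/J$. The claim can be checked one prime at a time. By flatness, $\mathfrak c$ generates the annihilator of $1-e_3^{36}$ in the local factor $(R/J)_t$ containing $x_j$.

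Unless $(p,j)=(3,0)$, this factor falls under case (a), (b) or (d). Then $1-e_3^{36}\in\fa$ is zero there, by Proposition~\ref{prop:easy}. If $(p,j)=(3,0)$, we are in case (e). By Lemma~\ref{lem:wild}, the element $(1-a)(1-b)=P'(1)$ kills $1-(ab)^9$, and hence $1-e_3^{36}$. Its value at $x_0$ is $3$. This proves the claim.

\emph{Step 3: evaluation.} Let $\gamma\in\mathfrak c$, and treat $\ell$ as a variable. There are $g_0,g_1,g_2\in R'$ and $g\in R'[\ell]$ with
\begin{equation}\label{eq:syzygy}
\gamma\,(\ell-\lambda^{-9})-\textstyle\sum_kg_k\rho_k=(1-\ell)\,g .
\end{equation}
Setting $\ell=\lambda^{-9}$ and applying Proposition~\ref{prop:rho}, we see that $i^*g\in\ker i_*$.

To find $g(x_j)$, map $R'[\ell]$ to $\C[h]/(h^2)$ by $\ell\mapsto1-h$, with the roots of $P_\bE$ given by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|c|c|c}
j&a&b&c&\text{roots of }N&\text{roots of }M&\ell-\lambda^{-9}\\\hline
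-1&-1+\frac h3&-1+\frac{2h}3&1-\frac{2h}3&b,c&a&-16h\\
0&\zeta(1+h)&\zeta^2(1+h)&1+\frac h3&c&a,b&20h\\
1&\sqrt{-1}\,(1+\frac h2)&-\sqrt{-1}\,(1+\frac h2)&1&a,b,c&&8h
\end{array}
\]
The stated roots are verified by \eqref{eq:firstorder}. In each row, the listed roots of $N$ are distinct modulo $h$, and so are those of $M$. So $P_\bE$ divides $NM$, and the $\rho_k$ map to zero. Then \eqref{eq:syzygy} gives
\[
g(x_{-1})=-16\gamma(x_{-1}),\qquad g(x_0)=20\gamma(x_0),\qquad g(x_1)=8\gamma(x_1).
\]
By Step 2, we obtain $16\in\mathfrak k_{-1}$, $60\in\mathfrak k_0$ and $8\in\mathfrak k_1$.

\emph{Step 4: the prime $5$.} Take $p=5$ and pass to the local factors at $x_0$. There $\xi$ is a unit, so $\ell=1$ and $\sigma=0$ in the factor of $K_0(\sH_3)$. That factor is thus $\fo$. In the factor of $K_0(\sM_3)$, the element $h=1-\ell=i_*1$ therefore satisfies $hy=h\,y(x_0)$ for all $y$. In particular $h^2=0$.

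The polynomial $P_\bE$ splits here, with roots $a,b,c$ of residues $\zeta,\zeta^2,1$. The elements $N(a)$, $N(b)$ and $M(c)$ are units, so $M(a)=M(b)=N(c)=0$. In \eqref{eq:noline}, only the factor with $j=2$ is a nonunit. Using \eqref{eq:firstorder}, we get
\[
b=a^2(1-h),\qquad a=b^2(1-h),\qquad ab=c^3(1+h),\qquad ab=c(1-h).
\]
The first two equations give $ab=1+2h$, and the fourth gives $c=1+3h$. The third then gives $8h=0$. So $i_*$ vanishes on this local factor, and $\mathfrak k_0\not\subset5\Z$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M3}]
By Proposition~\ref{prop:kernel}, $\ker i_*$ is a saturated subgroup of rank three. So the image of $i_*$ is free of rank $25$, and \eqref{eq:loc} shows that $K_0(\sM_3)$ is free of rank $25+24=49$.

For $g\in R'$, the class $(1-\ell)g$ vanishes exactly when $i^*g\in\ker i_*$, that is, when $g$ lies in the ideal generated by \eqref{eq:five}. By \eqref{eq:quartic}, every relation is congruent to some $(1-\ell)g$ modulo $\rho_0,\rho_1,\rho_2$. This gives the presentation.

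Finally, suppose a class has trivial determinant and vanishing characters. It restricts to zero on both strata. So it equals $i_*y$ with $(1-\ell)y=0$ and $\rk y=0$, and it vanishes by Proposition~\ref{prop:kernel}.
\end{proof}

\begin{remark}
Pagani and Tommasi list $47$ twisted sectors of $\sM_3$ \cite[Section~3]{PT13}, and the rational Chow ring of $\sM_3$ has dimension two. Under Riemann--Roch \cite{Toe99}, the rank $49$ corresponds to one dimension for each twisted sector and two for the untwisted one.

The last relation of Theorem~\ref{thm:M3} has leading term $\pm252\lambda_1\lambda_2$. In Bishop's presentation of the Chow ring \cite{Bis26}, this class is nonzero, since $\lambda_1\lambda_2$ occurs in relations of degree three only with coefficients divisible by $8$. So the relation which makes $K_0(\sM_3)$ torsion-free is not the lift of a Chow relation.
\end{remark}

\section{Torsion for hypersurfaces of high dimension}\label{sec:torsion}

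Fix a prime $p\nmid q$ and a power $m$ of $p$.

\subsection{A diagonal matrix}
Let $y$ be a primitive $q^3$-th root of unity. For $j\ge3$ put $T_j=\{a:\varphi^{j-3}(a)=y\}$. This set consists of $q^{j-3}$ generators of $\mu_{q^j}$, and it is disjoint from $T_j^{-1}$. Choose $r>3$ and a subset $S\subset T_r$ with $m$ elements, and let
\[
\Omega=\mu_{q^{r-1}}\cup S\cup S^{-1}.
\]
The \emph{depth} of $a\in\Omega$ is the least $j$ with $a\in\mu_{q^j}$. Call $a$ \emph{light} if it lies in some $T_j^{\pm1}$, and \emph{heavy} otherwise. The map $\varphi$ lowers positive depths by one and sends heavy elements to heavy elements. Put $L=q^r+1$, so that $|\Omega|<L$. Choose multiplicities
\[
n_a=L\quad(a\text{ light}),\qquad n_a=L^{r+1-j}\quad(a\text{ heavy of depth }j\ge1),\qquad n_1\ge L^{r+1}.
\]
Let $t$ act on $E=\bigoplus_{a\in\Omega}E_a$ with eigenvalue $a$ on $E_a$, where $\dim E_a=n_a$. By varying $n_1$, we can make $n=\dim E$ any sufficiently large integer.

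Let $\Gm$ act on one basis vector of $E_a$ with weight $w_a$, and trivially on the others. We take $w_a=(-q)^{r-j}$ for $a\in T_j\cap\Omega$. For each $3\le j<r$, we pick one heavy generator of $\mu_{q^j}$ and give it weight $-\sum_{a\in T_j}w_a$. Such a generator exists because $\phi(q^3)>2$. All other weights are zero.

For $D\subset\Omega$, write $n(D)$ and $w(D)$ for the sums of $n_a$ and $w_a$ over $D$, and put
\[
D^*=\Omega\cap\{(a_1\cdots a_q)^{-1}:a_1,\dots,a_q\in D\}.
\]
Comparing $n(D^*)$ with $n(D)$ is the usual test for a monomial linear system to have a smooth member; see \cite[Section~2]{HK12} for its history. We will also need the cases of equality.

\begin{lemma}\label{lem:tight}
We have $\Omega^*=\Omega$ and $w(\Omega)=m$. Every nonempty $D\subsetneq\Omega$ satisfies either $n(D^*)\ge n(D)+L$, or else
\begin{equation}\label{eq:tight}
n(D^*)=n(D)\quad\text{and}\quad q\,w(D)+w(D^*)=0 .
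\end{equation}
\end{lemma}

\begin{proof}
The first assertion is clear. Suppose $n(D^*)<n(D)+L$.

Assume first that $1\in D$. Then $D^*\supset D^{-1}$ and $n(D^{-1})=n(D)$, so $D^*=D^{-1}$. Thus $D$ contains every element of $\Omega$ which is a product of at most $q$ elements of $D$. In particular, $D\cap\mu_{q^{r-1}}$ is a subgroup. If $D$ contained some $a\in S^{\pm1}$, it would contain the generator $a^q$ of $\mu_{q^{r-1}}$. It would then contain $\Omega\cap a^k\mu_{q^{r-1}}$ for $0\le k<q$, and so equal $\Omega$. Hence $D=D^*$ is a subgroup of $\mu_{q^{r-1}}$. It contains all or none of the generators of each $\mu_{q^j}$, so $w(D)=0$.

Now assume $1\notin D$. If $D$ had heavy elements, we could take one, $a$, of least depth $j$. Then $n(D)\le(L-1)L^{r+1-j}\le n_{\varphi(a)}-L$, a contradiction. So $D$ is light. Then $n(D)\le L^2-L$, so $D^*$ is light too. Let $D'=D\cap T_j^{\pm1}$ be nonempty, for a fixed sign. Every $b=(a_1\cdots a_q)^{-1}$ with $a_i\in D'$ satisfies $\varphi^{j-3}(b)=\varphi(y^{\pm1})$. So $b$ generates $\mu_{q^{j-1}}$ and lies in $D^*$. Since $b$ is light and $\varphi(y)\ne\varphi(y^{-1})$, we have $j>3$ and $b\in T_{j-1}^{\pm1}$, with the same sign. There are at least $|D'|$ such elements $b$. As $|D^*|\le|D|$, there are exactly $|D'|$, and these elements exhaust $D^*$ as $D'$ varies. Now \eqref{eq:tight} follows from the definition of $w$.
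\end{proof}

\subsection{The Picard group of the fixed locus}
Let $W=(\Sym^dE)^t$, and let $U^t\subset W$ be the set of smooth forms.

\begin{proposition}\label{prop:pic}
The set $U^t$ is nonempty, and $\Pic[U^t/\Gm]\otimes\fo\cong\fo/dm$, generated by the standard character of $\Gm$.
\end{proposition}

\begin{proof}
The \emph{support} of a vector $v=(v_a)\in E^\vee$ is the set of $a$ with $v_a\ne0$. For nonempty $D$, let $\Delta_D\subset W$ be the closure of the set of forms singular at some vector of support $D$. The centralizer of $t$ is transitive on these vectors. So the corresponding incidence scheme is a vector bundle over them, and $\Delta_D$ is irreducible.

For $v$ of support $D$ and $f\in W$, the gradient $df(v)$ lies in $\bigoplus_{b\in D^*}E_b$. If $b\in D^*$, there is a product $g$ of $q$ linear forms with $g(v)\ne0$ and $gE_b\subset W$. For $x\in E_b$ with $x(v)=0$, we have $d(gx)(v)=g(v)x$. So $f\mapsto df(v)$ has rank at least $n(D^*)-|D\cap D^*|$, and
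\[
\operatorname{codim}\Delta_D\ge n(D^*)-|D\cap D^*|-n(D)+1 .
\]
By Lemma~\ref{lem:tight}, the codimension is at least two unless $n(D^*)=n(D)$. It is always positive: by this bound if $D\cap D^*=\emptyset$, and otherwise by Bertini's theorem, since $v$ is then not a base point of $W$. So $U^t\ne\emptyset$.

If $n(D^*)=n(D)$, the gradient restricts on $\bigoplus_{a\in D}E_a^\vee$ to $n(D)$ forms of degree $q$ in $n(D)$ variables. Their resultant $\Res_D$ is a nonzero polynomial on $W$ with zero set $\bigcup_{D'\subset D}\Delta_{D'}$. Its weight under $\Gm$ is $\pm q^{n(D)-1}(q\,w(D)+w(D^*))$ \cite[Chapter~13]{GKZ94}. By \eqref{eq:tight} and induction on $D$, every divisor $\Delta_D$ with $D\ne\Omega$ has an equation of weight zero. But $\Res_\Omega$ has weight $\pm q^{n-1}dm$. So $\Delta_\Omega$ is a divisor distinct from the others, and
\[
\Pic[U^t/\Gm]\cong\Z/(q^{n-1}dm/k),
\]
where $k$ is the order of $\Res_\Omega$ along $\Delta_\Omega$. We must show that $p\nmid k$.

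Let $f\in\Delta_\Omega$ be general. Every singular vector $v$ of $f$ has full support. By generic smoothness, the tangent space of $\Delta_\Omega$ at $f$ is the image of the tangent space of the incidence scheme at $(f,v)$. It is therefore the hyperplane $\{g\in W:g(v)=0\}$. If $v'$ is another singular vector, we can thus scale it so that $g(v')=g(v)$ for all $g\in W$. Using $\Sym^dE_1\subset W$, we can arrange that $v_1'=v_1$. Using $\Sym^qE_a\cdot E_{\varphi(a)}\subset W$ and induction on depth, we get $v'_a=\gamma_av_a$ with $\gamma_a\in\mu_{q^r}$. Each multihomogeneous summand of $W$ contains a form which is nonzero at $v$, so $(\gamma_a)$ acts trivially on $W$.

Let $\Gamma$ be the group of $(\gamma_a)\in(\mu_{q^r})^\Omega$ with $\gamma_1=1$ which act trivially on $W$. We have shown that the singular points of $f$ in $\bP^{n-1}$ form one free $\Gamma$-orbit. Near these points, the incidence scheme in $W\times\bP^{n-1}$ is smooth of the expected dimension, and its cycle pushes forward to the divisor of the resultant. Hence $k=|\Gamma|$, which divides a power of $q$.
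\end{proof}

\subsection{The torsion class}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Let $K=K_0(\sX_{n,d})$. On $[U^t/\Gm]$, a bundle $\mathcal F$ pulled back from $\sX_{n,d}$ splits into eigenbundles $\mathcal F_a$ for $t$. By Proposition~\ref{prop:pic}, we get a ring homomorphism
\[
\Theta\colon K\otimes\fo\to\fo[h]/(h^2,\,dm\,h),\qquad [\mathcal F]\mapsto\sum_aa\bigl(\rk\mathcal F_a+c_1(\mathcal F_a)h\bigr).
\]
It factors through the local factor $K_t$. Over $K_t$, write $P=P_{\rm low}P_{\rm top}$, where $P_{\rm top}=\prod_{a\in S\cup S^{-1}}P_a$. Let $\Pi=(P_yP_{y^{-1}})^{\varphi^3}$, and let $u\in K_t$ be the product of the roots of $\Pi$. By uniqueness of the factorization $P=\prod P_a$, we have $\Theta(u)=1+(-q)^rh$. So $\Theta(u^d-1)$ has additive order $m$.

All light elements have the same multiplicity, so Lemma~\ref{lem:hensel} gives $P_{\rm top}^{\varphi^r}=\Pi^m$. Adams operations and duality are ring endomorphisms of $K$, so every $P^{\varphi^j}$ satisfies the hypothesis of that lemma. Apply it with $a=1$ to $j=r-1$ and to $j=r$. We find that $P_{\rm low}^{\varphi^{r-1}}$ and $P^{\varphi^r}$ are fixed by $\varphi$. Cancelling a monic factor gives
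\[
(\Pi^\varphi)^m=\Pi^m .
\]
The constant terms give $u^{dm}=1$. Modulo any prime ideal, unique factorization gives $\Pi^\varphi=\Pi$, so $u^d-1$ is nilpotent. Thus $[m]_{u^d}$ kills $u^d-1$ and is a unit in $K_t[1/p]$. Therefore $u^d-1$ is torsion, of order divisible by $m$.

We now pass to weight zero. Over $\fo$, the group scheme $\mu_d$ is the product of a connected part and an \'etale part. The connected part preserves $K_t$ and scales the roots of each $P_a$, so it fixes $u^d$. The \'etale part freely permutes the local factors $K_{ct}$, since $t$ has order prime to $d$. The sum of the translates of $u^d-1$ is then an element of $K_0(\sP_{n,d})\otimes\fo$ of the same order.

There are $\binom{q^{r-3}}m$ choices of $S$, and they give disjoint sets of local factors for the same $n$. As $r$ is arbitrary, any given power of $\Z/m$ embeds in $K_0(\sP_{n,d})$ for all large $n$. Apply this to each Sylow subgroup of the given group.
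\end{proof}

\section{Future directions}\label{sec:future}

\begin{enumerate}
\item \emph{Surfaces and threefolds.} We have no presentation of $K_0(\sX_{n,d})$ for $n\ge4$, and the values of $n$ in Theorem~\ref{thm:torsion} are very large. It would be interesting to know the least $n$ for which torsion occurs. In particular, are the groups for cubic and quartic surfaces free?

\item \emph{Higher genus.} Theorem~\ref{thm:M3} has no analogue for $g=12$ or $g\ge14$, because $K_0(\sM_g)$ then has infinite rank. Indeed, consider the cyclic covers of degree $2g-2$ of genus-one curves with two branch points, both of index two. They have genus $g$, and each has an unramified subcover of degree $g-1$. So some component of the inertia stack of $\sM_g$ dominates the modular curve $X_1(g-1)$, which has positive genus for these $g$. The pullback of $\Pic^0X_1(g-1)\otimes\Q$ to that component has finite-dimensional kernel, as one sees by restricting to a curve. Infinite rank now follows from Riemann--Roch \cite{Toe99}. We do not know whether $K_0(\sM_g)$ is free for $g=4$ or $5$.
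\end{enumerate}

\appendix
\section{An explicit calculation for $\sH_3$}\label{app}

In our notation, the two relations of \cite[Theorem~1.1 and Appendix~A.1]{Zen26} for $g=3$ are
\begin{align*}
F^{\rm odd}&=1+\sigma(\sigma-2)(\sigma+1)\ell^2-(\sigma^6-5\sigma^5+5\sigma^4+6\sigma^3-7\sigma^2-2\sigma+1)\ell^4,\\
G^{\rm odd}&=(\sigma+1)(1+Q_2\ell^2)-(\sigma^6-4\sigma^5+\sigma^4+8\sigma^3-2\sigma^2-4\sigma)\ell^4 .
\end{align*}
Expanding gives
\[
\begin{pmatrix}Q_2&-\sigma(\sigma-2)\\-\sigma&\sigma-1\end{pmatrix}
\begin{pmatrix}F^{\rm odd}\\G^{\rm odd}\end{pmatrix}
=\begin{pmatrix}(\ell^4-1)Q_3\\Q_2+(\sigma+1)\ell^2-Q_4\ell^4\end{pmatrix}.
\]
The matrix has determinant $1$, which proves \eqref{eq:H3}.

\end{document}
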